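\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cone}{/\!/}
\renewcommand{\phi}{\varphi}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The motivic Segal theorem for open pairs]{A short proof of the motivic Segal theorem for open pairs of smooth schemes}
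\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Garkusha and I.~Panin used Voevodsky's framed correspondences to compute the infinite $\PP^1$-loop spaces of simplicial smooth schemes over an infinite perfect field. A.~Tsybyshev extended the computation to pairs: if $U$ is a dense open subscheme of a smooth scheme $X$, then $C_*Fr((X,U))\to\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}(X/U)$ is a Nisnevich-local weak equivalence.

We give a short proof of this extension and of the accompanying connectivity estimate. The main step is a moving lemma given by one explicit homotopy, which is built from the coordinates of the ambient affine space of a correspondence. It needs no general position argument and no affineness assumption on $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky introduced framed correspondences as a tool for computing in the stable motivic category $SH(k)$. For an infinite perfect field $k$, Garkusha and Panin \cite{GP} proved his conjecture that $C_*Fr(Y)$ is a model of $\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+$ whenever $Y$ is a simplicial smooth scheme for which $C_*Fr(Y)$ is locally connected. Tsybyshev \cite{Ts} proved the corresponding theorem for a pair $(X,U)$ with $U$ dense in $X$. The passage from simplicial schemes to pairs has two difficulties. One is to show that $C_*Fr((X,U))$ is locally connected. The other, larger one is the \emph{cone theorem}, which compares the pair with the simplicial cone of $U\to X$.

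The cone theorem goes back to Garkusha, Neshitov and Panin \cite{GNP}, who treated relative motivic spheres. Mingazov \cite{Min} deduced the case where $S=X-U$ is smooth. The method of \cite{GNP}, which we also follow, is to deform the framing $\phi=(\phi_1,\dots,\phi_m)$ of a correspondence until its zero locus is quasi-finite. For general $S$ this has been done in two ways. In \cite{Ts} one perturbs $\phi$ by powers of the equations of $S$, one equation at a time, along a system of filtrations. This works for quasi-affine $X$; the result is globalised by Mayer--Vietoris triangles of linear framed motives and then lifted to spectra. Druzhinin \cite{Dr} avoids linearisation. He perturbs $\phi$ by a general member of a large family, controlled by a dimension count, and obtains the cone theorem for affine $X$ over an infinite field. Bachmann and Elmanto \cite[Section~3]{BE} give a streamlined account under the same hypotheses.

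Both deformations are made of functions on the target, which is why they restrict $X$. We use the source instead. The support of a correspondence from an affine scheme $A$ is a subset of $\A^m_A$ finite over $A$. So there is a monic polynomial $p$ such that $p(x_1),\dots,p(x_m)$ vanish on it, where the $x_i$ are the coordinates. Our homotopy is
\begin{equation}\label{eq:main}
\phi_i-s\,p(x_i)^N,\qquad i=1,\dots,m,\quad s\in\A^1,\quad N\gg0 .
\end{equation}
By Nakayama's lemma it does not change the support. For $s\neq0$ its zero locus contains no curve, because on such a curve the functions $p(x_i)^N$ would have more poles than the $\phi_i$. This gives the cone theorem for all $X$ at once, over any field, without linearisation, filtrations, general position or Mayer--Vietoris arguments.

The new part of the paper is this moving lemma (Section~\ref{s:moving}). The principle that a framing matters only modulo the square of the ideal of the support is well known; see \cite[Section~2.2]{EHKSY} and \cite{Dr}. The computation of stalks in Section~\ref{s:cone} repackages the henselian arguments of \cite{GNP,Dr,BE}. The homotopy in the proof of local connectedness is the one from the first of the two proofs in \cite{Ts}. For higher connectivity we replace the geometric argument of \cite{Ts} by the standard use of homotopy purity (cf.~\cite{Mor}). From the theory of framed motives we assume only Voevodsky's lemma and the results of \cite{GP} stated in Theorems~\ref{t:GPa} and~\ref{t:GPb}.

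\section{The main theorem and its reduction to two statements}\label{s:main}

Let $k$ be an infinite perfect field. Its characteristic matters only for the results quoted from \cite{GP}, which hold in characteristic $2$ as well by \cite{DP}. As in \cite{GP}, $Sm/k$ consists of the smooth separated $k$-schemes of finite type. A \emph{motivic space} is a pointed simplicial Nisnevich sheaf on $Sm/k$, and ``local'' refers to the Nisnevich topology. A \emph{spectrum} is a $(\PP^1,\infty)$-spectrum of motivic spaces. The subscript $f$ denotes fibrant replacement in the injective local model structure, taken levelwise for spectra. We write $\Omega^\infty E$ for the zeroth space of a stable motivic fibrant replacement of a spectrum $E$; see \cite{MV,Jar}.

\begin{definition}
A \emph{pair} $(X,U)$ consists of $X\in Sm/k$ and an open $U\subset X$. A morphism $(X,U)\to(X',U')$ is a pointed map $X_+\to X'_+$ carrying $U_+$ into $U'_+$. Pairs form the category $SmOp(Fr_0(k))$, and the pairs $X=(X,\emptyset)$ form its subcategory $Fr_0(k)$. Put
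\[
(X,U)\wedge(X',U')=(X\times X',\,X\times U'\cup U\times X'),\qquad \T=(\A^1,\Gm).
\]
For a finite pointed set $K$, the pair $(X,U)\otimes K$ is the disjoint union of copies of $(X,U)$ indexed by $K-\{*\}$. The pointed quotient sheaf $X/U=X_+/U_+$ is denoted by $spc(X,U)$. These operations extend degreewise to simplicial objects, and $spc$ turns both $\wedge$ and $\otimes$ into smash products.
\end{definition}

\begin{definition}[{\cite[Section~2]{GP}}]
Let $A$ be a Noetherian $k$-scheme and $\B=(X,X-S)$ a pair. A \emph{framed correspondence of level $m$} from $A$ to $\B$ is a tuple $c=(Z,W,\phi;g)$. Here the \emph{support} $Z\subset\A^m_A$ is a closed subset finite over $A$, the scheme $W$ is an \'etale neighbourhood of $Z$ (separated and of finite type over $\A^m_A$), and $\phi\colon W\to\A^m$ and $g\colon W\to X$ are morphisms with
\[
Z=V(\phi)\cap g^{-1}(S)\quad\text{as sets.}
\]
Two tuples with the same support are identified if they agree on a common refinement of their neighbourhoods. The resulting set $Fr_m(A,\B)$ is pointed by the correspondence with empty support. Its colimit along the maps $c\mapsto(Z\times0,W\times\A^1,(\phi,x_{m+1});g)$ is $Fr(A,\B)$. For a simplicial pair $\D$, the motivic space $C_*Fr(\D)$ is the diagonal of $Fr(\Delta^\bullet\times-,\D)$, where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices.
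\end{definition}

By Voevodsky's lemma \cite[Section~3]{GP}, for $A\in Sm/k$ the set $Fr_m(A,\B)$ is the set of pointed sheaf maps $A_+\wedge(\PP^1,\infty)^{\wedge m}\to spc(\B\wedge\T^{\wedge m})$. So the effect of a morphism of pairs on $Fr_m$ depends only on its image under $spc$. Accordingly, by a \emph{map} of simplicial pairs we mean a degreewise morphism which becomes simplicial after applying $spc$.

\begin{definition}[{\cite[Section~4]{GP}}]
The spectrum $M(\D)=M_{(\PP^1,\infty)}(\D)$ has $n$th space $C_*Fr(\D\wedge\T^{\wedge n})$. Its structure maps are the natural maps
\[
C_*Fr(\D')\to\underline{\Hom}\bigl((\PP^1,\infty),C_*Fr(\D'\wedge\T)\bigr)
\]
for $\D'=\D\wedge\T^{\wedge n}$. Correspondences of level zero give a natural morphism $\kappa\colon\Sigma^\infty spc(\D)\to M(\D)$. We write
\[
\eta_\D\colon C_*Fr(\D)_f\to\Omega^\infty M(\D)
\]
for the zeroth component of a stable fibrant replacement of $M(\D)_f$. If $\kappa$ is a stable equivalence, the target of $\eta_\D$ is $\Omega^\infty\Sigma^\infty spc(\D)$, and $\eta_\D$ is called the \emph{canonical morphism}.
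\end{definition}

\begin{theorem}[{\cite[Theorem~2.16]{Ts}}]\label{t:main}
Let $X\in Sm/k$, let $S\subset X$ be a closed subscheme containing no connected component of $X$, and put $\B=(X,X-S)$.
\begin{enumerate}
\item The morphism $\kappa_f\colon\Sigma^\infty(X/(X-S))\to M(\B)_f$ induced by $\kappa$ is a stable motivic equivalence.
\item $M(\B)_f$ is a motivically fibrant $\Omega$-spectrum. That is, for all $n\geq0$ the space $C_*Fr(\B\wedge\T^{\wedge n})_f$ is motivically fibrant, and
\[
C_*Fr(\B\wedge\T^{\wedge n})_f\to\Omega_{(\PP^1,\infty)}\bigl(C_*Fr(\B\wedge\T^{\wedge n+1})_f\bigr)
\]
is a schemewise weak equivalence.
\item The canonical morphism $C_*Fr(\B)_f\to\Omega^\infty\Sigma^\infty(X/(X-S))$ is a schemewise homotopy equivalence. For every finitely generated field extension $K/k$ it induces a weak equivalence
\[
C_*Fr(\Spec K,\B)\to\Omega^\infty\Sigma^\infty(X/(X-S))(\Spec K).
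\]
\end{enumerate}
\end{theorem}

The following complement is proved at the end of the paper.

\begin{proposition}[{\cite[Proposition~2.17]{Ts}}]\label{p:higher}
Let $r\geq0$. If $S$ has codimension greater than $r$ in every component of $X$, then $C_*Fr((X,X-S))$ is locally $r$-connected.
\end{proposition}

The statements used in the proof of Theorem~\ref{t:main} fall into two groups.

\subsection{Group 1: results of Garkusha and Panin}

The first result is the Segal theorem for simplicial schemes.

\begin{theorem}[{\cite[Theorem~4.1 and Section~10]{GP}}]\label{t:GPa}
Let $Y$ be a simplicial object of $Fr_0(k)$. Then $\kappa\colon\Sigma^\infty spc(Y)\to M(Y)$ is a stable motivic equivalence. If $C_*Fr(Y)$ is locally connected, then $\eta_Y$ is a local equivalence.
\end{theorem}

The second comes from additivity and strict homotopy invariance.

\begin{theorem}[{\cite[Theorem~6.5 and Corollary~7.5]{GP}}]\label{t:GPb}
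Let $\D$ be a simplicial pair such that $C_*Fr(\D)$ is locally connected. Then $C_*Fr(\D)_f$ is motivically fibrant, and the structure map
\[
C_*Fr(\D)\to\Omega_{S^1}\bigl(C_*Fr(\D\otimes S^1)_f\bigr)
\]
of the $\Gamma$-space $K\mapsto C_*Fr(\D\otimes K)$ is a local equivalence.
\end{theorem}

\subsection{Group 2: statements proved below}

Their proofs do not use Group~1.

\begin{theorem}[Cone theorem]\label{t:cone}
Let $\alpha\colon\D\to\D'$ be a map of simplicial pairs. If $spc(\alpha)$ is a local equivalence, then $C_*Fr(\alpha)$ is a motivic equivalence.
\end{theorem}

\begin{proposition}\label{p:conn}
For $\B$ as in Theorem~\ref{t:main}, the space $C_*Fr(\B)$ is locally connected.
\end{proposition}

\subsection{Reduction of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Group 2]
Put $U=X-S$. Let $Y=X\cone U$ be the simplicial cone $X\cup_U(U\otimes\Delta[1])$, where $\Delta[1]$ is pointed at one end and attached at the other. It is a simplicial object of $Fr_0(k)$. Collapsing $U\otimes\Delta[1]$ gives a map $\alpha\colon Y\to\B$. Then $spc(\alpha)$ is the projection from the mapping cone of the monomorphism $U_+\to X_+$ to its quotient, so it is a local equivalence. Smash products preserve local equivalences. By Theorem~\ref{t:cone}, both
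\begin{equation}\label{eq:level}
M(Y)\to M(\B)\qquad\text{and}\qquad M(Y\otimes S^1)\to M(\B\otimes S^1)
\end{equation}
are levelwise motivic equivalences.

(1) By Theorem~\ref{t:GPa}, $\kappa$ is a stable equivalence for $Y$ and $Y\otimes S^1$. By \eqref{eq:level} and naturality, it is one for $\B$ and $\B\otimes S^1$.

(3) The spaces $C_*Fr(Y\otimes S^1)$ and $C_*Fr(\B\otimes S^1)$ have only one vertex, since $S^1=\Delta[1]/\partial\Delta[1]$ does. By Theorem~\ref{t:GPb} their local fibrant replacements are motivically fibrant. So the motivic equivalence between them given by \eqref{eq:level} is a local equivalence. As $\eta_{Y\otimes S^1}$ is a local equivalence by Theorem~\ref{t:GPa}, so is $\eta_{\B\otimes S^1}$.

Let $E$ be a stable fibrant replacement of $M(\B\otimes S^1)_f$. The assembly map $M(\B)\wedge S^1\to M(\B\otimes S^1)$ of the functor $K\mapsto M(\B\otimes K)$ is compatible with $\kappa$, so it is a stable equivalence by the proof of (1). Suspension by $S^1$ is invertible in $SH(k)$, hence the adjoint $M(\B)\to\Omega_{S^1}E$ is a stable fibrant replacement. Its zeroth component is the composite
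\[
C_*Fr(\B)\longrightarrow\Omega_{S^1}\bigl(C_*Fr(\B\otimes S^1)_f\bigr)\xrightarrow{\ \Omega_{S^1}\eta_{\B\otimes S^1}\ }\Omega_{S^1}E_0 .
\]
The first arrow is a local equivalence by Proposition~\ref{p:conn} and Theorem~\ref{t:GPb}, and the second by the preceding paragraph. Thus $\eta_\B$ is a local equivalence. Its source and target are locally fibrant, so it is a schemewise homotopy equivalence. Since $k$ is perfect, a finitely generated extension of $k$ is the function field of a smooth variety. Evaluation at it is therefore a stalk, which gives the last assertion.

(2) Let $M(\B)_f\to E'$ be a stable fibrant replacement. Deleting the first $n$ spaces of a spectrum preserves stable equivalences and stably fibrant objects, and it turns $M(\B)$ into $M(\B\wedge\T^{\wedge n})$. So the $n$th component of $M(\B)_f\to E'$ is $\eta_{\B\wedge\T^{\wedge n}}$. The pair $\B\wedge\T^{\wedge n}$ satisfies the hypothesis of the theorem, so this component is a schemewise equivalence by (3). The spaces of $M(\B)_f$ are locally fibrant, and hence $M(\B)_f$ inherits both required properties from $E'$.
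\end{proof}

\begin{note}
For $\alpha$ as in Theorem~\ref{t:cone}, the argument at the start of (3) shows that $C_*Fr(\alpha\otimes S^n)$ is a local equivalence for all $n\geq1$. So $\alpha$ induces a stable local equivalence of framed motives. This recovers the cone theorem in the form given in \cite{Ts}, including the case of relative spheres, without using Theorem~\ref{t:GPa}.
\end{note}

\section{Reducing the cone theorem to a moving lemma}\label{s:cone}

In this section and the next, the field $k$ and the pair $\B=(X,X-S)$ are arbitrary.

\begin{definition}[cf.~\cite{GNP}]
A correspondence $(Z,W,\phi;g)\in Fr_m(A,\B)$ is \emph{quasi-finite} if $V(\phi)\to A$ is quasi-finite at every point of $Z$. Such correspondences form the subset $Fr^{qf}_m(A,\B)$.
\end{definition}

The condition does not depend on $W$ and can be checked on geometric fibres over $A$. A morphism of pairs keeps $\phi$ and can only shrink $Z$. So $Fr_m^{qf}$ is a subfunctor of $Fr_m$ in both variables, and a subsheaf in the first. The following is proved in Section~\ref{s:moving}.

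\begin{theorem}[Moving lemma]\label{t:moving}
For every affine Noetherian $k$-scheme $A$, the inclusion $Fr_m^{qf}(\Delta^\bullet_A,\B)\subset Fr_m(\Delta^\bullet_A,\B)$ is a weak equivalence of simplicial sets.
\end{theorem}

To deduce Theorem~\ref{t:cone} we compute the stalks of $Fr^{qf}_m$.

\begin{notation}\label{n:H}
Let $H$ be the henselisation of a smooth $k$-scheme at a point, and let $b\in H$ be its closed point. For a closed point $z\in\A^m_b$, let $H_z$ be the henselisation of $\A^m_H$ at $z$. It is again the henselisation of a smooth $k$-scheme at a point. Let $\Phi_z$ be the set of morphisms $\phi\colon H_z\to\A^m$ with $V(\phi)_b=\{z\}$ as a set.
\end{notation}

Correspondences are finitely presented data, and the quasi-finite locus of a morphism is open. By the usual passage to the limit \cite[\S8 and 17.7.8]{EGA}, the stalks at $H$ of $Fr_m(\Delta^j\times-,\B)$ and $Fr^{qf}_m(\Delta^j\times-,\B)$ are therefore $Fr_m(\Delta^j_H,\B)$ and $Fr^{qf}_m(\Delta^j_H,\B)$. The stalk $spc(\B)(H_z)$ consists of the base point and the morphisms $g\colon H_z\to X$ with $g(z)\in S$.

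\begin{lemma}\label{l:germs}
A correspondence $(Z,W,\phi;g)\in Fr_m(H,\B)$ is determined by the finite set $Z_b$ and the germs $(\phi_z,g_z)\colon H_z\to\A^m\times X$ for $z\in Z_b$.
\end{lemma}

\begin{proof}
Being finite over $H$, the support is a disjoint union of henselian local schemes $Z_z$, $z\in Z_b$. The component $Z_z$ lifts uniquely to any pointed \'etale neighbourhood of $z$, which after shrinking becomes an \'etale neighbourhood of $Z_z$. So the limit of the \'etale neighbourhoods of $Z$ is $\coprod_{z\in Z_b}H_z$. It follows that $Z$ is the image of $\coprod_z V(\phi_z)\cap g_z^{-1}(S)$, and that two tuples with the same germs agree on some \'etale neighbourhood of $Z$.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemma~4.2]{GNP}}]\label{l:hensel}
Let $\pi\colon W\to\A^n_H$ be \'etale, separated and of finite type, let $V\subset W$ be a closed subscheme, and let $F$ be a finite set of isolated points of $V_b$. Suppose that $\pi$ is injective on $F$ and induces isomorphisms of residue fields there. After replacing $W$ by an open neighbourhood of $F$, the scheme $V$ is finite over $H$, the set $V_b$ is $F$, the map $\pi|_V$ is a closed embedding, and $W$ is an \'etale neighbourhood of its image.
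\end{lemma}

\begin{proof}
For $z\in F$ the scheme $\Spec\cO_{V,z}$ is finite over $H$, and open and closed in $V$ \cite[18.5.11]{EGA}. Remove the rest of $V$ from $W$. Now $V_b\to\A^n_b$ is finite, unramified and injective, with trivial residue field extensions, so it is a closed embedding. By Nakayama's lemma, so is $V\to\A^n_H$. Finally, $V\to W\times_{\A^n_H}V$ is a section of a separated \'etale morphism, so its image is open and closed. Remove the complement of this image from $W$.
\end{proof}

For a family of pointed sets, $\prod'$ denotes the set of tuples in which all but finitely many entries are base points.

\begin{proposition}\label{p:stalk}
Taking germs defines a bijection, natural in $\B$,
\[
Fr_m^{qf}(H,\B)\;\cong\;\sideset{}{'}\prod_{z}\ (\Phi_z)_+\wedge spc(\B)(H_z),
\]
where $z$ runs over the closed points of $\A^m_b$.
\end{proposition}

\begin{proof}
The entry of $(Z,W,\phi;g)$ at $z$ is $(\phi_z,g_z)$ if $z\in Z$, and the base point otherwise. A morphism of pairs acts on both sides by composing with $g$ and discarding those $z$ which are no longer sent to the closed part of the pair. So the map is natural. It is injective by Lemma~\ref{l:germs}.

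Suppose given germs $(\phi_z,g_z)$ with $\phi_z\in\Phi_z$ and $g_z(z)\in S$, for $z$ in a finite set $F$. Extend them to affine \'etale neighbourhoods of these points, and let $W$ be the disjoint union of the neighbourhoods. Shrink $W$ by applying Lemma~\ref{l:hensel} to $V=V(\phi)$. Then $(V\cap g^{-1}(S),W,\phi;g)$ is a quasi-finite correspondence with the given germs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Each map $spc(\D)(H_z)\to spc(\D')(H_z)$ is a weak equivalence by hypothesis. Weak equivalences of pointed simplicial sets are preserved by smashing with $(\Phi_z)_+$, by finite products and by filtered colimits. So Proposition~\ref{p:stalk} shows that $Fr_m^{qf}(-,\D)\to Fr_m^{qf}(-,\D')$ is a local equivalence. Consider the natural maps
\[
Fr^{qf}_m(-,\D)\to C_*Fr^{qf}_m(\D)\to C_*Fr_m(\D).
\]
The first is a motivic equivalence, as is $\cX\to C_*\cX$ for any $\cX$ \cite[\S2, Corollary~3.8]{MV}. Applying Theorem~\ref{t:moving} in each simplicial degree of $\D$ and taking diagonals, we see that the second is a weak equivalence on affine schemes, hence a local equivalence. The same holds for $\D'$. Therefore $C_*Fr_m(\alpha)$ is a motivic equivalence for every $m$, and so is the filtered colimit $C_*Fr(\alpha)$.
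\end{proof}

\section{A moving lemma}\label{s:moving}

We begin with the count of poles. As before, $x_1,\dots,x_m$ are the coordinates of $\A^m$.

\begin{lemma}\label{l:degree}
Let $A$ be an affine Noetherian scheme, let $W\to\A^m_A$ be \'etale, separated and of finite type, and let $\phi_1,\dots,\phi_m\in\cO(W)$. There is an integer $N_0\geq 0$ with the following property. For every geometric point $\Spec K\to A$ and every $q\in K[t]$ of degree greater than $N_0$, the equations
\[
\phi_i=q(x_i),\qquad i=1,\dots,m,
\]
have only finitely many solutions in $W_K$.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $W$ is open in a scheme finite over $\A^m_A$. It is covered by finitely many principal open subsets of that scheme, and we may treat these separately. So assume $\phi_i=u_i/u_0$, where $u_0$ is invertible on $W$ and $u_0,\dots,u_m$ are integral over $\cO(A)[x_1,\dots,x_m]$. Choose monic equations for the $u_i$, and let $d\geq0$ bound the total degrees in $x_1,\dots,x_m$ of all their coefficients. We claim that $N_0=2dm$ works.

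Otherwise the solution set contains an integral curve over $K$. Let $C$ be its smooth projective model. Write $(u)_\infty$ for the divisor of poles of $u\in K(C)$, and put $D=\sum_i(x_i)_\infty$. Since $W_K\to\A^m_K$ is quasi-finite, some $x_i$ is nonconstant on $C$, so $\deg D>0$.

A polynomial of degree at most $d$ in $x_1,\dots,x_m$ has divisor of poles at most $dD$. The same then holds for each $u=u_i$: its equation can be written as $u=a_0+a_1u^{-1}+a_2u^{-2}+\cdots$ with $(a_j)_\infty\leq dD$, and $u^{-1}$ is regular at a pole of $u$. The function $u_0$ has as many zeros as poles, so $\deg(\phi_i)_\infty\leq2d\deg D$. On the other hand, $\phi_i=q(x_i)$ gives $(\phi_i)_\infty=\deg q\cdot(x_i)_\infty$. Summing over $i$, we get
\[
\deg q\cdot\deg D\leq 2dm\deg D,
\]
contrary to $\deg q>2dm$.
\end{proof}

Let $A$ be an affine Noetherian $k$-scheme and $c=(Z,W,\phi;g)\in Fr_m(A,\B)$. Let $J\subset\cO_W$ be the ideal of the scheme $g^{-1}(S)$, for a fixed scheme structure on $S$, and put $I=(\phi_1,\dots,\phi_m)+J$. Call $q\in\cO(A)[t]$ \emph{admissible} for $c$ if $q(x_i)\in I^2$ near $Z$ for all $i$. This condition is stable under base change.

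\begin{lemma}\label{l:homotopy}
\leavevmode
\begin{enumerate}
\item If $q$ is admissible for $c$, then the functions $\phi_i-s\,q(x_i)$ and the morphism $g$, restricted to a suitable open neighbourhood of $Z\times\A^1$ in $W\times\A^1$, define a correspondence
\[
h(c,q)\in Fr_m(A\times\A^1,\B)
\]
with support $Z\times\A^1$. It restricts to $c$ at $s=0$, and its formation commutes with base change in $A$.
\item Let $p\in\cO(A)[t]$ be monic of positive degree, with all $p(x_i)$ vanishing on $Z$. For all large $N$ the polynomial $p^N$ is admissible, and $h(c,p^N)$ is quasi-finite over $A\times\Gm$. If $c$ is quasi-finite, then $h(c,p^N)$ is quasi-finite over $A\times\A^1$ for these $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $I$ and $J$ to $W\times\A^1$, and let $I'$ be generated by $J$ and the $\phi_i-s\,q(x_i)$. Near $Z\times\A^1$ we have $I=I'+I^2$. By Nakayama's lemma, $I=I'$ on an open neighbourhood of $Z\times\A^1$. There $I'$ cuts out exactly $Z\times\A^1$, as required. The formula is compatible with refinement of $W$ and with base change, and at $s=0$ it gives $c$.

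(2) The $p(x_i)$ lie in the radical of $I$, so $p^N$ is admissible for large $N$. At a geometric point of $A\times\Gm$ the polynomial $s\,p^N$ has degree at least $N$, because $p$ is monic. So Lemma~\ref{l:degree} gives quasi-finiteness at all these points once $N>N_0$. Over the remaining points $s=0$, and the fibres are those of $c$.
\end{proof}

It remains to choose $p$ compatibly on a finite family of simplices. We do so by placing the whole family inside one large simplex.

\begin{proof}[Proof of Theorem~\ref{t:moving}]
Write $Q\subset P$ for the inclusion in question. It suffices to deform every map of pairs $(D^l,\partial D^l)\to(|P|,|Q|)$, where $D^l$ is the disc of dimension $l\geq0$, through maps of pairs into $|Q|$. By simplicial approximation (see \cite[III.4]{GJ}) we may assume that it is the realisation of a simplicial map
\[
c\colon(K,L)\to(P,Q),
\]
where $(K,L)$ is an iterated barycentric subdivision of $(\Delta[l],\partial\Delta[l])$. Then $K$ is the nerve of a finite poset. Extending the order to a linear one, we embed $K$ in some $\Delta[n]$.

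A $j$-simplex $\sigma$ of $K$ now gives both a correspondence $c_\sigma\in Fr_m(\Delta^j_A,\B)$ and a morphism $\sigma\colon\Delta^j_A\to\Delta^n_A$. If $\sigma$ is nondegenerate, this morphism is a closed embedding, so the support $Z_\sigma$ of $c_\sigma$ is finite over $\Delta^n_A$. The finitely many functions $x_i|_{Z_\sigma}$, with $\sigma$ nondegenerate, are thus integral over $\cO(\Delta^n_A)$. Choose one monic polynomial $p\in\cO(\Delta^n_A)[t]$ of positive degree which annihilates them all. Choose $N$ so large that Lemma~\ref{l:homotopy}(2) applies to $c_\sigma$ and $\sigma^*p$ for every nondegenerate $\sigma$. By base change its conclusions hold for the degenerate simplices too. Put
\[
h_\sigma=h(c_\sigma,\sigma^*p^N)\in Fr_m(\Delta^j_A\times\A^1,\B).
\]
By Lemma~\ref{l:homotopy}(1), the assignment $\sigma\mapsto h_\sigma$ commutes with faces and degeneracies. A $j$-simplex $\tau$ of $\Delta[1]$ gives a morphism $\tau\colon\Delta^j_A\to\Delta^1=\A^1$, and we obtain a simplicial homotopy
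\[
K\times\Delta[1]\to P,\qquad(\sigma,\tau)\mapsto(\mathrm{id},\tau)^*h_\sigma .
\]
It starts at $c$. By Lemma~\ref{l:homotopy}(2) it ends in $Q$ and carries $L\times\Delta[1]$ into $Q$.
\end{proof}

\section{Local connectedness of $C_*Fr((X,U))$}\label{s:conn}

The field $k$ is again infinite and perfect. Following \cite{Ts}, we push a correspondence off $S$ by a translation in \'etale coordinates on $X$.

\begin{proof}[Proof of Proposition~\ref{p:conn}]
Let $H$ and $b$ be as in Notation~\ref{n:H}, and let $c=(Z,W,\phi;g)\in Fr_m(H,\B)$. We must join $c$ to the base point in $Fr_m(\Delta^\bullet_H,\B)$. By Theorem~\ref{t:moving} we may assume that $c$ is quasi-finite. As $Z$ is a disjoint union of local schemes, we may take $W=\coprod_{z\in Z_b}W^z$, where $W^z$ is a neighbourhood of the component of $z$. After shrinking, $z$ is the only point of $V(\phi)_b$ in $W^z$, and $g(W^z)$ lies in an open $X^z\subset X$ which has an \'etale morphism $e\colon X^z\to\A^d$.

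Since $S$ is nowhere dense, $\dim(S\cap X^z)<d$. So $e(S\cap X^z)$ lies in the zero set of a nonzero polynomial $f$. As $k$ is infinite, there is $v\in k^d$ at which the top homogeneous part of $f$ does not vanish. Then $f(y+sv)$ is a nonzero polynomial in $s$ for every point $y$ of $\A^d$. (The data $d,e,f,v$ depend on $z$.) Form the fibre products
\[
\widetilde W^z=\{(w,s,x)\in W^z\times\A^1\times X^z:\ e(x)=e(g(w))+sv\}.
\]
Their disjoint union $\widetilde W$ is \'etale over $W\times\A^1$, hence over $\A^m_H\times\A^1=\A^{m+1}_H$. Let $\tilde g\colon\widetilde W\to X$ be the projection. The map $w\mapsto(w,0,g(w))$ identifies $W$ with an open subscheme of the fibre $s=0$, on which $\tilde g$ restricts to $g$.

Put $\widetilde Z=V(\phi)\cap\tilde g^{-1}(S)\subset\widetilde W$. The fibre $\widetilde Z_b$ is finite, since its points in $\widetilde W^z$ satisfy $w=z$ and $f(e(g(z))+sv)=0$. Apply Lemma~\ref{l:hensel} with $n=m+1$, $V=\widetilde Z$ and $F=Z_b\subset W\subset\widetilde W$. After shrinking $\widetilde W$ we obtain
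\[
(\widetilde Z,\widetilde W,\phi;\tilde g)\in Fr_m(H\times\A^1,\B),
\]
whose support is finite over $H$ and has closed fibre $Z_b\times0$. At $s=0$ this correspondence has the same germs as $c$, so it equals $c$ by Lemma~\ref{l:germs}. At $s=1$ its support is finite over $H$ with empty closed fibre, hence empty.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Higher connectivity is a consequence of it.

\begin{proof}[Proof of Proposition~\ref{p:higher}]
Call a motivic space $\cX$ \emph{stably $r$-connected} if $\Omega^\infty\Sigma^\infty\cX$ is locally $r$-connected. This property is invariant under motivic equivalences. By the long exact sequence of stable homotopy sheaves, it passes from the outer terms of a cofibre sequence to the middle one. By Theorem~\ref{t:main}(3), we have to establish it for $X/U$, where $U=X-S$.

As $k$ is perfect, Noetherian induction gives open subschemes $U=U_0\subset\dots\subset U_l=X$ such that each $S_j=(U_j-U_{j-1})_{red}$ is smooth and has trivial normal bundle in $U_j$, of some rank $n_j>r$. In view of the cofibre sequences $U_{j-1}/U\to U_j/U\to U_j/U_{j-1}$, it is enough to treat $U_j/U_{j-1}$.

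By homotopy purity and the equivalence $\A^1/\Gm\simeq(\Gm,1)\wedge S^1$ \cite[\S3, Theorem~2.23 and Lemma~2.15]{MV}, this quotient is motivically equivalent to $spc(Y)$, where
\[
Y=\bigl(S_j\wedge(\Gm\cone\{1\})^{\wedge n_j}\bigr)\otimes\bigl(\Delta[n_j]/\partial\Delta[n_j]\bigr)
\]
and $\Gm\cone\{1\}$ is the simplicial cone of the unit section. The simplicial object $Y$ of $Fr_0(k)$ is empty in degrees at most $r$. So $C_*Fr(Y)$ consists of the base point in these degrees, and is $r$-connected. By Theorem~\ref{t:GPa}, $spc(Y)$ is stably $r$-connected.
\end{proof}

\end{document}
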